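\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title{Mixed identities in linear groups --- an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Avni and Gelander proved that, in a finitely generated linear group without mixed identities,
\begin{enumerate}
\item each nontrivial mixed word of length at most $n$ has a non-solution of length $O(\log n)$;
\item all these words have a common non-solution of length $O(n)$.
\end{enumerate}
We deduce both statements, with explicit constants, from B\'ezout's theorem and the exponential growth of the group. The argument uses no expanders, spectral gaps or random walks.
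\end{abstract}

\section{Introduction}

\subsection{Mixed identities}

The elements of the free product $\Gamma*\langle x\rangle$ of a group $\Gamma$ with an infinite cyclic group are called {\it mixed words}. Substituting $\gamma\in\Gamma$ for $x$ in a mixed word $w$ gives an element $w(\gamma)\in\Gamma$. We say that $w$ {\it vanishes} on $S\subseteq\Gamma$ if $w(\gamma)=1$ for all $\gamma\in S$. The group is {\it mixed identity free} (MIF) if only the trivial word vanishes on all of $\Gamma$. Nonabelian free groups and the groups $\mathrm{PSL}_d(\mathbb Z)$, $d\geq 2$, are examples; see \cite{HO,BST}.

\subsection{Effective estimates}

Fix a finite generating set $X$ of $\Gamma$. We write $\|\gamma\|$ for the length of $\gamma\in\Gamma$ in the letters $X^{\pm1}$, and $\|w\|$ for the length of a mixed word in the letters $X^{\pm1}\cup\{x^{\pm1}\}$. Let $B(r)=\{\gamma\in\Gamma:\|\gamma\|\leq r\}$, and let $\mathcal W_n$ be the set of nontrivial mixed words of length at most $n$. Two functions measure how far one must go to find non-solutions:
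\begin{align*}
f_X(n)&=\max_{w\in\mathcal W_n}\ \min\{\|\gamma\|:w(\gamma)\neq1\},\\
\phi_X(n)&=\min\{\|\gamma\|:w(\gamma)\neq1\text{ for all }w\in\mathcal W_n\}.
\end{align*}

The first was introduced by Bradford, who showed that it grows at least logarithmically \cite[Theorem 1.9]{Bradford}. For general MIF groups it can grow arbitrarily fast \cite{Lodha}. Interest in the second comes from the work \cite{AGKP} on strict comparison in reduced group $C^*$-algebras. A logarithmic bound on $f_X$ for free groups and some other linear groups was found in \cite{BST}, and a linear bound on $\phi_X$ for certain uniform lattices in \cite{Vig}. Acylindrically hyperbolic groups are treated in \cite{BS}. Our purpose is to give a short proof of the general result for linear groups.

\begin{thm}[Avni--Gelander \cite{AG}]\label{thm:main}
Suppose that a finite set $X\subseteq\GL_d(\BC)$ generates a MIF group $\Gamma$. For some computable constant $C=C(X)$ and all $n\geq2$,
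\begin{enumerate}
\item $f_X(n)\leq C\log n$;
\item $\phi_X(n)\leq Cn$.
\end{enumerate}
\end{thm}

The constant we obtain is
\begin{equation}\label{eq:C}
C=6d^4\,\ell\,\log(4|X|+6),
\end{equation}
where $\ell$ is any positive integer such that
\begin{equation}\label{eq:growth}
|B(\ell k)|\geq2^k\qquad\text{for all }k\geq1.
\end{equation}
The Tits alternative provides such an $\ell$.

The proof in \cite{AG} passes to finite quotients, and requires a probabilistic form of super approximation. Another approach is through the work of Becker and Breuillard \cite[Corollary 1.5]{BB}. They show that a Zariski-dense subgroup of a connected semisimple group leaves a proper subvariety of degree $D$ within $O(\log(1+D))$ steps. This is derived from a uniform spectral gap for quasi-regular representations, which rests on the height gap theorem. Both papers also prove estimates for random walks, which we do not recover.

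\subsection{Escape from subvarieties}

Put $G=\GL_d(\BC)$, with the Zariski topology. We say that $V\subseteq G$ is {\it cut out in degree $D$} if it is the common zero set of a family of polynomials of degree at most $D$ in the entries of $g$ and $g^{-1}$. Theorem \ref{thm:main} follows from the next statement, which holds for every finitely generated linear group.

\begin{thm}\label{thm:escape}
Let $\Gamma\leq G$ be generated by a finite set $X$, and let $V\subseteq G$ be cut out in degree $D\geq2$. Suppose that a positive integer $r$ satisfies
\[
|B(r)|>D^{2d^2}\qquad\text{and}\qquad B\bigl(d^2(r+d^2)\bigr)\subseteq V.
\]
Then an irreducible component of $V$ contains a coset $N\gamma$, where $\gamma\in\Gamma$ and $N$ is a nontrivial normal subgroup of $\Gamma$.
\end{thm}

\begin{remark}
Theorem \ref{thm:escape} is modelled on the zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite{Ph}; see \cite{Hu} for noncommutative groups. From them we take the idea of intersecting translates of $V$, counting components, and finding a stabilizer as the obstruction. B\'ezout's theorem is used in a similar way in the escape lemma of Eskin--Mozes--Oh \cite{EMO}. The additional observation here is that the obstruction can be made normal at a bounded cost in word length. This is why the growth of $\Gamma$ is enough, and no estimate on its coset spaces is needed.
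\end{remark}

\section{Escape from subvarieties}

Throughout this section $\Gamma=\langle X\rangle\leq G$ and $m=d^2=\dim G$. The identity component of a closed subgroup $K\leq G$ is denoted by $K^\circ$.

\subsection{Components}

We use B\'ezout's theorem in the following form (apply \cite[Theorem I.7.7]{Ha} to projective closures). Let $Y\subseteq\BC^M$ be closed and irreducible, and let $p$ be a polynomial of degree at most $D$ that is not identically zero on $Y$. Then the irreducible components $Y_i$ of $Y\cap\{p=0\}$ satisfy $\dim Y_i<\dim Y$ and $\sum_i\deg Y_i\leq D\deg Y$. The following consequence is well known.

\begin{lemma}\label{lem:components}
A set $Z\subseteq G$ cut out in degree $D\geq2$ has at most $D^{2m}$ irreducible components.
\end{lemma}

\begin{proof}
Embed $G$ in $\BC^{2m}$ by $g\mapsto(g,g^{-1})$. The image is defined by quadratic equations, so $Z$ is defined in $\BC^{2m}$ by equations of degree at most $D$. We show, by induction on $\dim Y$, that $Y\cap Z$ has at most $D^{\dim Y}\deg Y$ components for every irreducible closed $Y\subseteq\BC^{2m}$. This is clear if $Y\subseteq Z$. Otherwise one of the equations $p$ of $Z$ is not identically zero on $Y$, and we add up the inductive bounds for the components $Y_i$ of $Y\cap\{p=0\}$. The lemma is the case $Y=\BC^{2m}$.
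\end{proof}

\subsection{Intersections of conjugates}

\begin{lemma}\label{lem:core}
Let $H\leq G$ be a closed subgroup and let $K=\bigcap_{t\in B(m)}tHt^{-1}$. Then $\Gamma$ normalizes $K^\circ$.
\end{lemma}

\begin{proof}
The groups $K_j=\bigcap_{t\in B(j)}tHt^{-1}$, $j\geq0$, form a decreasing sequence, and their dimensions lie between $0$ and $m$. Hence $K_j^\circ=K_{j+1}^\circ$ for some $j\leq m$. For $s\in X^{\pm1}$ we have $sK_{j+1}s^{-1}\subseteq K_j$, and so $sK_j^\circ s^{-1}\subseteq K_j^\circ$. Thus $\Gamma$ normalizes $K_j^\circ$. As $K_j^\circ\subseteq H$, it follows that $K_j^\circ\subseteq K\subseteq K_j$, whence $K^\circ=K_j^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:escape}}

Put $L=r+m$. Let $i\in\{0,\ldots,m\}$ be the largest integer for which there is an irreducible closed set $W\subseteq G$ with
\begin{equation}\label{eq:W}
W\cap\Gamma\neq\emptyset,\qquad \dim W\geq i,\qquad B\bigl((m-i)L\bigr)\,W\subseteq V.
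\end{equation}
Such an integer exists, since $i=0$ and $W=\{1\}$ satisfy \eqref{eq:W}. Fix a corresponding $W$. It is an irreducible subset of $V$, so it suffices to find the required coset in $W$. If $i=m$, then $W=G$ and we take $N=\Gamma$, which is nontrivial because $|B(r)|>1$.

Assume that $i<m$. Set $\rho=(m-i-1)L$ and
\[
Z=\{g\in G: B(\rho)\,g\,B(m)\,W\subseteq V\}.
\]
This is an intersection of two-sided translates of $V$. Translations act linearly on the entries of $g$ and $g^{-1}$, so $Z$ is cut out in degree $D$. By \eqref{eq:W}, it contains $B(r)$. Since $|B(r)|>D^{2m}$, Lemma \ref{lem:components} shows that some irreducible component $Y$ of $Z$ contains two distinct elements $u,v\in\Gamma$.

Let $t\in B(m)$. The closed set $W'=\overline{YtW}$ is irreducible, meets $\Gamma$, and satisfies $B(\rho)W'\subseteq V$. By the maximality of $i$, we have $\dim W'\leq i\leq\dim W$. For each $y\in Y$, the closed subset $ytW$ of $W'$ has dimension $\dim W$, and must therefore equal $W'$. In particular,
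\[
ytW=utW\qquad\text{for all }y\in Y\text{ and }t\in B(m).
\]
In terms of the closed subgroup $H=\{g\in G:gW=W\}$, this says that
\[
u^{-1}Y\subseteq K:=\bigcap_{t\in B(m)}tHt^{-1}.
\]
The set $u^{-1}Y$ is irreducible and contains $1$, so it lies in $K^\circ$. Hence $N=\Gamma\cap K^\circ$ contains $u^{-1}v\neq1$, and it is normal in $\Gamma$ by Lemma \ref{lem:core}. Finally, $N\subseteq H$, so $N\gamma\subseteq W$ for any $\gamma\in W\cap\Gamma$. \qed

\section{Mixed identities of linear groups}

\subsection{Necessary conditions}

We need two simple properties of MIF groups. For related statements see \cite[\S5]{HO} and \cite[\S3.1]{AG}.

\begin{lemma}\label{lem:coset}
In a MIF group $\Gamma$, a nontrivial mixed word $w$ cannot vanish on a coset $N\gamma$ of a nontrivial normal subgroup $N$.
\end{lemma}

\begin{proof}
The substitution $x\mapsto x\gamma$ is an automorphism of $\Gamma*\langle x\rangle$, so we may assume that $\gamma=1$. Choose $a\in N\smallsetminus\{1\}$ and put
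\[
z(x)=(xax^{-1})(x^{-1}ax)=xax^{-2}ax.
\]
The normal form of each nonzero power of $z$ begins and ends with $x^{\pm1}$. Substituting $z$ for $x$ in the normal form of $w$ therefore gives a nontrivial word $w(z(x))$. All values of $z$ on $\Gamma$ lie in $N$. If $w$ vanished on $N$, then $w(z(x))$ would vanish on $\Gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
A finitely generated linear MIF group $\Gamma$ contains a free group of rank two. In particular, \eqref{eq:growth} holds for some $\ell$.
\end{lemma}

\begin{proof}
By the Tits alternative \cite{Tits}, a finitely generated linear group is virtually solvable or contains a free group of rank two. Suppose that $\Gamma$ has a solvable normal subgroup $S$ of finite index. If $S=\{1\}$, then $x^{|\Gamma|}$ vanishes on $\Gamma$. Otherwise, the last nontrivial term $A$ of the derived series of $S$ is abelian and normal in $\Gamma$, and for $a\in A\smallsetminus\{1\}$ the nontrivial word $[x,a]$ vanishes on $A$. The first case contradicts MIF and the second contradicts Lemma \ref{lem:coset}.

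If $a,b\in B(\ell)$ are free generators, the $2^k$ positive words of length $k$ in $a,b$ are distinct elements of $B(\ell k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Both claims are special cases of one estimate.

\begin{prop}\label{prop:total}
Let $\Gamma$ be as in Theorem \ref{thm:main} and let $\ell$ satisfy \eqref{eq:growth}. If $w_1,\ldots,w_s$ are nontrivial mixed words with $\sum_j\|w_j\|\leq D$, where $D\geq2$, then there is $\gamma\in\Gamma$ such that
\[
\|\gamma\|\leq6d^4\ell\log D\qquad\text{and}\qquad w_j(\gamma)\neq1\text{ for all }j.
\]
\end{prop}

\begin{proof}
The set $V_j=\{g\in G:w_j(g)=1\}$ is cut out in degree $\|w_j\|$ by the entries of the matrix $w_j(g)-1$. Multiplying equations, we see that $V=\bigcup_jV_j$ is cut out in degree $D$. Each irreducible component of $V$ lies in a single $V_j$. By Lemma \ref{lem:coset}, the conclusion of Theorem \ref{thm:escape} fails for $V$.

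Let $k=\lfloor2d^2\log_2D\rfloor+1$ and $r=\ell k$. Then $|B(r)|\geq2^k>D^{2d^2}$, so Theorem \ref{thm:escape} gives $\gamma\in\Gamma\smallsetminus V$ with
\[
\|\gamma\|\leq d^2(\ell k+d^2)\leq4d^4\ell\log_2D\leq6d^4\ell\log D.\qedhere
\]
\end{proof}

For the first claim of Theorem \ref{thm:main}, apply the proposition to a single word in $\mathcal W_n$, with $D=n$. For the second, apply it to all the words in $\mathcal W_n$. Their total length is at most $n(2|X|+3)^n\leq(4|X|+6)^n$. This proves both inequalities with the constant \eqref{eq:C}. That constant is computable because a suitable $\ell$ is, as we check in \S\ref{sec:compute}. \qed

\begin{remark}
So far, $\BC$ could have been any algebraically closed field, so the two inequalities hold in every characteristic. Moreover, by Breuillard's strong Tits alternative \cite{Br}, the free generators in Lemma \ref{lem:growth} can be chosen of length bounded in terms of $d$. With this deeper input, Proposition \ref{prop:total} gives $f_X(n)\leq C(d)\log n$.
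\end{remark}

\subsection{Computing the constant}\label{sec:compute}

For completeness we explain how to find $\ell$ by an algorithm. This is the usual ping-pong construction (cf.\ \cite{Tits,EMO}), and it plays no part in the estimates above. The input is $X\subseteq\GL_d(R)$, where $R\subseteq\BC$ is a finitely generated ring given by generators and relations.

\paragraph{A test.}
Let $F$ be a number field with an absolute value, let $q\geq2$, and let $E_{ij}$ denote the matrix units. Suppose that $A_0,A_1\in\GL_q(F)$ satisfy
\begin{equation}\label{eq:test}
|A_0-E_{11}|<\frac1{20q},\qquad |A_1-E_{11}-E_{21}|<\frac1{20q},
\end{equation}
where $|\cdot|$ is the largest absolute value of an entry. Regard $\Omega=\{z\in F^q:z_1=1,\ |z|\leq2\}$ as a subset of projective space. Then $A_0$ and $A_1$ map $\Omega$ into the balls of radius $2/9$ about $e_1$ and $e_1+e_2$, respectively, and these are disjoint subsets of $\Omega$. So the $2^k$ positive words of length $k$ in $A_0,A_1$ are distinct modulo scalars.

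\paragraph{The algorithm.}
Enumerate the pairs $a_0,a_1\in\Gamma$, the homomorphisms $\theta:R\to\Qbar$, and the subquotients $U$ of the $\langle\theta(a_0),\theta(a_1)\rangle$-module $\Qbar^d$. At the same time enumerate the bases of the exterior powers of $U$, the nonzero scalar multiples $A_0,A_1$ of the matrices of $a_0,a_1$ in these bases, and the places of the number field generated by their entries. When \eqref{eq:test} holds, a finite computation confirms it. We then stop and return $\ell=\max\{\|a_0\|,\|a_1\|\}$, which satisfies \eqref{eq:growth}.

\paragraph{Termination.}
By theorems of Zassenhaus and Platonov, a virtually solvable subgroup of $\GL_d(\BC)$ has a solvable subgroup whose index and derived length are bounded in terms of $d$ \cite[Chapters 3 and 10]{We}. All these groups therefore satisfy a common nontrivial law in two variables. This law fails in $\Gamma$ by Lemma \ref{lem:growth}, and hence, by the Nullstellensatz, in some $\theta(\Gamma)$. The Zariski identity component of $\theta(\Gamma)$ is then not solvable, so it has a nonsolvable image $\Delta\leq\GL(U)$ on one of its composition factors $U$ in $\Qbar^d$. The group $\Delta$ is Zariski connected and acts irreducibly.

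Some $g\in\Delta$ has two eigenvalues whose ratio is not a root of unity. Otherwise only finitely many ratios would occur, since their degrees over $\mathbb Q$ are bounded. Their sum $\tr(g)\tr(g^{-1})$ would then be constant on $\Delta$, equal to $(\dim U)^2$, which forces all the ratios to be $1$. So $\Delta$ would act unipotently on $\End(U)$ by conjugation. Groups of unipotent matrices are nilpotent by Kolchin's theorem, and $\Delta$ would be solvable.

By Kronecker's theorem, there is an absolute value for which the eigenvalues of this $g$ do not all have the same size. Write $U=U_+\oplus U_-$, where $U_+$ is the sum of the generalized eigenspaces for the largest eigenvalues and $U_-$ is the sum of the others. The conditions $hU_+\neq U_+$ and $hU_+\cap U_-=0$ define nonempty open subsets of $\Delta$, so some $h\in\Delta$ satisfies both.

Let $p=\dim U_+$, let $e_1$ span $\bigwedge^pU_+$, and put $\lambda=\det(g|_{U_+})$. On $\bigwedge^pU$ the operators $\lambda^{-n}g^n$ converge to a projection $P$ onto the line through $e_1$. By the choice of $h$, we have $he_1=c(e_1+e_2)$ with $c\neq0$ and $0\neq e_2\in\ker P$. Extend $e_2$ to a basis $e_2,\ldots,e_q$ of $\ker P$. Then
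\[
\lambda^{-n}g^n\longrightarrow E_{11},\qquad c^{-1}\lambda^{-n}hg^n\longrightarrow E_{11}+E_{21}.
\]
For large $n$, lifts of $g^n$ and $hg^n$ to $\Gamma$ pass the test, so the algorithm stops.

\begin{thebibliography}{99}

\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, {\it Strict comparison in reduced group $C^*$-algebras}, arXiv:2412.06031.

\bibitem{AG} N. Avni and T. Gelander, {\it Mixed identities in linear groups --- effective version}, arXiv:2510.03492.

\bibitem{BB} O. Becker and E. Breuillard, {\it Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

\bibitem{Bradford} H. Bradford, {\it Quantifying lawlessness in finitely generated groups}, J. Group Theory {\bf 27} (2024), 31--59.

\bibitem{BST} H. Bradford, J. Schneider and A. Thom, {\it On the length of nonsolutions to equations with constants in some linear groups}, Bull. Lond. Math. Soc. {\bf 56} (2024), 2338--2349.

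\bibitem{BS} H. Bradford and A. Sisto, {\it Non-solutions to mixed equations in acylindrically hyperbolic groups coming from random walks}, arXiv:2504.15456.

\bibitem{Br} E. Breuillard, {\it A strong Tits alternative}, arXiv:0804.1395.

\bibitem{EMO} A. Eskin, S. Mozes and H. Oh, {\it On uniform exponential growth for linear groups}, Invent. Math. {\bf 160} (2005), 1--30.

\bibitem{Ha} R. Hartshorne, {\it Algebraic Geometry}, Springer, 1977.

\bibitem{Hu} M. Huicochea, {\it On the multiplicity estimates}, arXiv:1511.09145.

\bibitem{HO} M. Hull and D. Osin, {\it Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. {\bf 216} (2016), 307--353.

\bibitem{Lodha} Y. Lodha, {\it Finitely generated groups with arbitrarily fast MIF growth}, arXiv:2611.21886.

\bibitem{MW} D. W. Masser and G. W\"ustholz, {\it Zero estimates on group varieties I}, Invent. Math. {\bf 64} (1981), 489--516.

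\bibitem{Ph} P. Philippon, {\it Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France {\bf 114} (1986), 355--383.

\bibitem{Tits} J. Tits, {\it Free subgroups in linear groups}, J. Algebra {\bf 20} (1972), 250--270.

\bibitem{Vig} I. Vigdorovich, {\it Structural properties of reduced $C^*$-algebras associated with higher-rank lattices}, arXiv:2503.12737.

\bibitem{We} B. A. F. Wehrfritz, {\it Infinite Linear Groups}, Springer, 1973.

\end{thebibliography}

\end{document}
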